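\documentclass[twocolumn,prb,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\def\vk{{\bf k}}
\def\vx{{\bf x}}
\def\vR{{\bf R}}
\def\vG{{\bf G}}
\def\vL{{\bm\Lambda}}
\def\vs{{\bm\sigma}}
\def\dd{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Phase factor between valence-electron and hole operators:\\ from one level to the whole valence band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rule $\hat a_m=(-1)^{j-m}\hat b^\dag_{-m}$, that turns valence electrons into holes, has been derived for the 2-, 3- and 4-fold levels of cubic semiconductors. We here determine how far it extends, for any degeneracy $2j+1$, any nonmagnetic crystal and all wave vectors. For a single level, it only fails for even spatial degeneracies. For isolated spinful bands in dimension $d=2$ or $3$, it can always be fulfilled by orbitals that decay at least as $R^{-d}$. When the bands are topological, the rule is known to forbid exponential localization; we obtain its exact asymptotic cost. If a squared error $\epsilon$ is tolerated in the rule, the least possible $d$-th moment of the orbitals is $(\kappa V/d)\ln(1/\epsilon)$ to leading order, where $V$ is the cell volume. The constant is universal: $\kappa=1/\pi$ for a quantum spin Hall layer, $8/\pi^3$ for a strong topological insulator and $16/\pi^3$ for a weak one. Lower moments stay finite, while the moment of order $p>d$ scales as $\epsilon^{1-p/d}$. We illustrate these results with the photon coupling across an inverted gap.
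\end{abstract}

\maketitle

\section{Introduction}

Semiconductor optics is written in terms of holes, whereas its microscopic couplings are known in terms of valence electrons. Going from one language to the other brings signs, on which polarization effects depend. Shiau and Combescot\cite{SC} proposed that, for a level with degeneracy $n=2j+1$ and states labeled as $m=(j,\cdots,-j)$, these signs are given by
\be
\hat a_m=(-1)^{j-m}\,\hat b^\dag_{-m}\,. \label{rule}
\ee
They proved this rule for the spin, for the 3-fold spatial level of a cubic crystal, and for its two spin-orbit sublevels. They later gave the labels an operator meaning, again for cubic crystals\cite{CS}.

Yet, a valence band is more than one level. To construct a hole localized on a lattice site, we need
\be
\hat a_{m,\vk}=(-1)^{j-m}\,\hat b^\dag_{-m,-\vk} \label{rulek}
\ee
over the whole Brillouin zone, $m$ now labeling a basis of $n$ bands. This basis must moreover be regular enough in $\vk$ for its Wannier orbitals $w_m$ to be localized. We measure the error in the rule through the operator norms
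\be
\epsilon=\sum_m\big\|\hat a(w_m)-(-1)^{j-m}\hat b^\dag(w_{-m})\big\|^2\,. \label{eps}
\ee
We measure localization through the weight $T(L)$ that the $n$ orbitals have beyond a distance $L$, and through the sum $M_p$ of their moments of order $p$.

Here we show that, for any isolated set of spinful bands in a nonmagnetic crystal with dimension $d=(2,3)$ and cell volume $V$, the competition between these two requirements is ruled by one number,
\be
\kappa=\left\{\begin{array}{ll}
0 & \textrm{all $Z_2$ indices trivial},\\
1/\pi & d=2,\ \textrm{quantum spin Hall bands},\\
8/\pi^3 & d=3,\ \textrm{strong topological bands},\\
16/\pi^3 & d=3,\ \textrm{weak topological bands}.
\end{array}\right. \label{kappa}
\ee
After settling the case of a single level, we will prove three results.

(\textit{i}) There always is a basis with $\epsilon=0$ and
\be
T(L)=\frac{\kappa V}{d\,L^d}+O(L^{-d-1})\,. \label{res1}
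\ee
This prefactor cannot be lowered: every basis with $\epsilon=0$ has $\limsup L^dT(L)\geq\kappa V/d$.

(\textit{ii}) For $\kappa\neq0$, every basis fulfills
\be
\epsilon+T(L)\geq c_d\,\frac{V}{L^d}\qquad\textrm{for all }L\geq L_0\,, \label{res2}
\ee
where $c_d>0$ only depends on $d$, and $L_0$ only depends on the bands.

(\textit{iii}) For $\kappa\neq0$, the infimum of $M_p$ over the bases with error at most $\epsilon$ behaves for $\epsilon\to0$ as
\be
M_p^{\min}\ \left\{\begin{array}{ll}
=O(1) & 0<p<d\,,\\[1mm]
=\big[\kappa V/d+o(1)\big]\ln(1/\epsilon) & p=d\,,\\[1mm]
\asymp\epsilon^{1-p/d} & p>d\,,
\end{array}\right. \label{res3}
\ee
where $\asymp$ means that the ratio stays between two positive constants.

Let us place these results with respect to earlier work. As shown below, Eq.~(\ref{rulek}) is the time-reversal constraint of Fu and Kane\cite{FK}. It is well established that a continuous basis can fulfill it if and only if the $Z_2$ indices\cite{KM,FKM} are trivial\cite{FK,SV,FMP,CMT,CM}. The closest work is by Qiao, Cistaro and Marzari\cite{QCM}, who impose this constraint exactly. For $d=2$, they show that the spread diverges; they find it to grow as the logarithm of the $\vk$-mesh size, with a slope that they fit for one model. For $d=3$, they show that the spread can stay finite because point singularities are integrable, and they detect the obstruction through a quartic functional of the Bloch-state gradients. These qualitative facts are therefore not ours. What is new, to our knowledge, is the exact constants (\ref{kappa}) with their optimality among all bases and for any $n$, the critical third moment for $d=3$, the bound (\ref{res2}) at every large distance, and the dependence on $\epsilon$. Optimal tails have also been studied for bands with nonzero Chern numbers\cite{MPPT,LDLK,BTY}; this is a different obstruction, absent from nonmagnetic crystals.

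Our lower bounds borrow three tools from analysis: smoothing followed by projection\cite{BN}, the counting and growth of Ginzburg-Landau vortex balls\cite{BBH,Sandier,Jerrard}, and the sharp Hardy inequalities\cite{Yafaev}. We derive the forms in which we need them.

\section{$n$-fold level}\label{level}

We first show that Eq.~(\ref{rule}) can be fulfilled in any level with spin and in any spatial level with odd $n$, but never in a spatial level with even $n$. A level here means a finite-dimensional subspace invariant under time reversal, like any level at $\vk={\bf 0}$. This section is elementary; it rests on Wigner's analysis of time reversal\cite{Wigner}.

\noindent$\bullet$ We define holes as in Ref.~\onlinecite{SC}: for a real orbital $\mu$, we take $\hat a_{\mu;\pm1/2}=\pm\hat b^\dag_{\mu;\mp1/2}$, and we combine hole states with the same coefficients as electron states. The operator $\hat a(\phi)$ that destroys an electron in the state $\phi$ is antilinear in $\phi$, while $\hat b^\dag(\phi)$ is linear. So, expanding $\phi$ on real orbitals gives
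\be
\hat a(\phi)=\hat b^\dag(\Theta\phi)\,,\qquad\Theta=-i\sigma_yK\,, \label{hole}
\ee
where $K$ is the complex conjugation; without spin, $\Theta=K$. Equation (\ref{rule}) thus amounts to
\be
\Theta\phi_m=(-1)^{j-m}\phi_{-m}\,. \label{pair}
\ee
For the row $\phi=(\phi_j,\cdots,\phi_{-j})$, this reads $\Theta\phi=\phi J$, where the real orthogonal matrix $J_{m'm}=(-1)^{j-m}\delta_{m',-m}$ has square $(-1)^{n-1}$. Applying $\Theta$ twice gives the necessary condition
\be
\Theta^2=(-1)^{n-1}\,. \label{cond}
\ee

\noindent$\bullet$ This condition is sufficient. With spin, $\Theta^2=-1$; so, $\Theta\phi$ is orthogonal to $\phi$, and $n$ is even. We choose each $\phi_m$ with $m>0$ orthogonal to the pairs already constructed, and we define $\phi_{-m}$ by Eq.~(\ref{pair}). Without spin and for odd $n$, the level has a real orthonormal basis $(x_1,y_1,\cdots,x_j,y_j,z)$. We take $\phi_0=i^jz$ and $\phi_m=(x_m+iy_m)/\sqrt2$ for $m>0$, and we again define $\phi_{-m}$ by Eq.~(\ref{pair}).

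\noindent$\bullet$ For an irreducible level, a failure of Eq.~(\ref{cond}) cannot be cured by another convention. Indeed, let us take Eq.~(\ref{rule}) as the definition of holes. They transform like electrons under a crystal symmetry with matrix $D$ if $JD^*J^{-1}=D$, that is, if the antiunitary operator $JK$ commutes with $D$. As $\Theta$ also commutes with all symmetries, Schur's lemma makes these two operators equal within a phase; so, they have the same square, which is Eq.~(\ref{cond}). The rule thus fails for the cubic doublet $(x^2-y^2,3z^2-r^2)$, although it holds for the two doublets of Ref.~\onlinecite{SC}.

\section{$n$-fold band}\label{band}

We now consider $n$ bands, spin included, that are separated from all the others by gaps. A Bloch state is fixed by its restriction to one unit cell. On these restrictions, the band projector $P(\vk)$ is smooth and periodic, with $\Theta P(\vk)=P(-\vk)\Theta$ and $\Theta^2=-1$. We make no other assumption.

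\subsection{Frames and orbitals}

We call ``frame'' a row $u(\vk)$ of $n$ orthonormal states that span the range of $P(\vk)$. It is periodic and measurable, but need not be continuous. The part of the Wannier orbitals that lies in the cell $\vR$ is
\be
w(\vR)=\big\langle e^{i\vk\cdot\vR}u(\vk)\big\rangle\,,
\ee
where $\langle\cdots\rangle$ is the average over the Brillouin zone, of volume $(2\pi)^d/V$. We write $|X|^2={\rm Tr}\,X^\dag X$ and keep $\|X\|$ for the operator norm. Then,
\be
T(L)=\sum_{R>L}|w(\vR)|^2\,,\quad M_p=\sum_\vR R^p|w(\vR)|^2\,.
\ee
In the following, $C$ denotes constants that depend neither on the frame nor on $L$, and lengths inside logarithms are in units of $V^{1/d}$.

\noindent$\bullet$ For rows of states and for $n\times n$ matrices, we introduce the involutions
\be
u^\sharp(\vk)=\Theta u(-\vk)J^{-1}\,,\qquad\tau(U)=JU^*J^{-1}\,.
\ee
They fulfill $(uU)^\sharp(\vk)=u^\sharp(\vk)\,\tau(U(-\vk))$. The orbitals of $u^\sharp$ are $w^\sharp(\vR)=\Theta w(\vR)J^{-1}$. As $\|\hat b^\dag(\phi)\|$ is the norm of $\phi$, Eqs.~(\ref{eps},\ref{hole}) give
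\be
\epsilon=\big\langle|u-u^\sharp|^2\big\rangle\,.
\ee
Equation (\ref{rulek}) means $u^\sharp=u$; we call such a frame ``paired''. Note that the orthonormalization $X\to X(X^\dag X)^{-1/2}$ commutes with $\sharp$.

\noindent$\bullet$ The central quantity of this work is
\begin{align}
\mathcal E(L)&=\sum_\vR\min(R,L)^d\,|w(\vR)|^2+\epsilon L^d\nonumber\\
&=d\int_0^Lr^{d-1}\big[T(r)+\epsilon\big]\dd r\,. \label{cost}
\end{align}
We will show in Secs.~\ref{2d} and \ref{3d} that, uniformly over all frames,
\be
\mathcal E(L)\geq\big[\kappa V-o(1)\big]\ln L\qquad\textrm{for }L\to\infty\,. \label{key}
\ee

The lower bounds in (\textit{i}) and (\textit{iii}) follow from Eqs.~(\ref{res2},\ref{key}). For $\epsilon=0$, Eqs.~(\ref{cost},\ref{key}) give $\limsup L^dT(L)\geq\kappa V/d$. For a frame with error at most $\epsilon$, the choice $L^d=V/\epsilon$ gives $M_d\geq\mathcal E(L)-V$, which is the bound for $p=d$. The choice $L^d=c_dV/2\epsilon$ in Eq.~(\ref{res2}) gives $T(L)\geq\epsilon$; so, $M_p\geq\epsilon L^p$, which is the bound for $p>d$.

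\subsection{Signs at the invariant momenta}

The zone contains $2^d$ momenta $\vL=\vG/2$ that are equivalent to their opposites, $\vG$ being a reciprocal lattice vector. Close to one of them, we write $\vk=\vL+\vx$. We fix a radius $r_0$ smaller than one tenth of the shortest distance between two points $\vG/2$, and such that $\|P(\vk)-P(\vL)\|\leq1/2$ for $x\leq r_0$. Let $\phi$ be the basis of Sec.~\ref{level} at $\vL$. By orthonormalizing $P(\vk)\phi$, we get a smooth paired frame $e_\Lambda(\vk)$ on the ball $x\leq r_0$.

\noindent$\bullet$ It is known\cite{Panati,MP} that, for $d\leq3$, a smooth projector with time-reversal symmetry has a smooth periodic frame $g(\vk)$, in general not paired. We write $g^\sharp=g\,\omega$ with $\omega$ unitary. From $g^{\sharp\sharp}=g$, we get
\be
\omega(\vk)\,\tau(\omega(-\vk))=1\,; \label{omega}
\ee
so, $\det\omega=e^{i\alpha(\vk)}$ is even. Its continuous phase $\alpha$ is even too. It also is periodic, because the constant $\alpha(\vk+\vG)-\alpha(\vk)$ vanishes for $\vk=-\vG/2$. By changing $g$ into $g\,e^{i\alpha/2n}$, we can thus take $\det\omega=1$.

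A frame $u=gU$ is paired when
\be
U(\vk)=\omega(\vk)\,\tau(U(-\vk))\,. \label{U}
\ee
Its determinant $z=\det(g^\dag u)$ then fulfills
\be
z(-\vk)=z^*(\vk)\,. \label{z}
\ee
In particular, $\delta_\Lambda=\det[g^\dag(\vL)e_\Lambda(\vL)]$ is equal to $\pm1$.

\noindent$\bullet$ These are the Fu-Kane signs\cite{FK,FKM} (see Ref.~\onlinecite{DG} for their description through determinants). Indeed, the sewing matrix $g^\dag(-\vk)\Theta g(\vk)=\omega(-\vk)J$ has determinant 1 everywhere. At $\vL$, Eq.~(\ref{U}) gives it as $UJU^T$ with $U=g^\dag e_\Lambda$; so, its Pfaffian is $\delta_\Lambda\,{\rm Pf}J$. The $Z_2$ indices are the products of $\delta_\Lambda$ over four coplanar $\vL$'s and, for $d=3$, over all eight. The bands are called strong when this last product is $-1$, and weak when it is $+1$ but another product is $-1$.

\noindent$\bullet$ Multiplying one state of $g$ by $\pm e^{i\vk\cdot\vR}$ keeps $\det\omega=1$ and the indices, while
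\be
\delta_\Lambda\to\pm e^{i\vL\cdot\vR}\,\delta_\Lambda\,. \label{class}
\ee
Let $q$ be the least number of minus signs that can be reached in this way. The $2^{d+1}$ changes (\ref{class}) split the sign patterns into 2 classes for $d=2$, and 16 classes for $d=3$. The trivial class has $q=0$. For $d=2$, the other class has $q=1$. For $d=3$, the eight patterns with one minus sign have different indices and give the eight strong classes, with $q=1$. The seven patterns with minus signs at ${\bf 0}$ and at one other $\vL$ give the seven weak classes; there, the number of minus signs is even, so that $q=2$.

From now on, we take $g$ with exactly $q$ minus signs. By Eq.~(\ref{z}), $\det(g^\dag e_\Lambda)=\delta_\Lambda e^{i\beta(\vx)}$ with $\beta$ odd. We change $e_\Lambda$ into $e_\Lambda e^{-i\beta/n}$, which still is paired, in order to have $\det(g^\dag e_\Lambda)=\delta_\Lambda$ on the whole ball.

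\subsection{Frame that fulfills the rule}

We here prove Eq.~(\ref{res1}).

\noindent$\bullet$ Let $h(\vx)$ be the unitary matrix equal to $\hat\vx\cdot\vs$ on the labels $m=\pm1/2$ and to the identity on the other labels, with $\hat\vx=\vx/x$. On these two labels, $J=\pm i\sigma_y$; so, $\tau(\vs)=-\vs$. This gives $\tau(h(-\vx))=h(\vx)$, while $\det h=-1$. For $0<x\leq r_0$, we set
\be
u_0=e_\Lambda\,h\ \ \textrm{if }\delta_\Lambda=-1\,,\qquad u_0=e_\Lambda\ \ \textrm{if }\delta_\Lambda=1\,. \label{u0}
\ee
This frame is paired, and $g^\dag u_0$ belongs to $SU(n)$ in all these balls.

Away from the $\vL$'s, the map $\vk\to-\vk$ has no fixed point; so, identifying $\vk$ with $-\vk$ produces a $d$-dimensional manifold. By Eq.~(\ref{omega}), identifying $(\vk,U)$ with $(-\vk,\omega(-\vk)\tau(U))$ produces a bundle over it, with fiber $SU(n)$, whose sections are the solutions of Eq.~(\ref{U}) with determinant 1. A section given on a subcomplex extends to the whole $d$-dimensional base when the homotopy groups $\pi_0,\cdots,\pi_{d-1}$ of the fiber are trivial, and it can be smoothed without being changed on a closed set near which it is already smooth\cite{Steenrod}. As $\pi_0$, $\pi_1$ and $\pi_2$ are trivial for $SU(n)$, we get a paired frame $u_0$ that is given by Eq.~(\ref{u0}) for $x\leq r_0/2$, and is smooth except at $q$ points. For $q=0$, we recover the known smooth paired frame\cite{FMP}.

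\noindent$\bullet$ The orbital tail comes from these $q$ points. The Fourier transform of $1/x$ is $1/(2\pi R)$ for $d=2$ and $1/(2\pi^2R^2)$ for $d=3$. Its gradient gives, for $\vR\neq{\bf 0}$,
\be
\int\!\frac{\dd^dx}{(2\pi)^d}\,e^{i\vx\cdot\vR}\,\hat\vx=i\gamma_d\frac{\hat\vR}{R^d}\,,\quad\gamma_2=\frac1{2\pi}\,,\ \gamma_3=\frac1{\pi^2}\,.
\ee
A smooth cutoff at large $x$ only changes this by terms that decay faster than any power. When $e_\Lambda(\vk)$ is replaced by $e_\Lambda(\vL)$, the remainder has derivatives of order $l$ bounded by $C_l\,x^{1-l}$. Its transform is $O(R^{-d-1})$, as seen by cutting the integral smoothly at $x\sim1/R$ and integrating the outer part by parts. So,
\be
w_0(\vR)=\frac{i\gamma_dV}{R^d}\!\sum_{\delta_\Lambda=-1}\!e^{i\vL\cdot\vR}e_\Lambda(\vL)\,\Sigma(\hat\vR)+O(R^{-d-1})\,, \label{w0}
\ee
where $\Sigma(\hat\vR)$ is $\hat\vR\cdot\vs$ on $m=\pm1/2$ and zero on the other labels.

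Each term of this sum has squared norm 2. For $q=2$, the cross term in $|w_0|^2$ has the factor $e^{i(\vL-\vL')\cdot\vR}$, which alternates in sign along some primitive vector. By grouping the cells in pairs along this vector, we see that it contributes $O(L^{-d-1})$ to $T(L)$. Turning the remaining sum into an integral gives Eq.~(\ref{res1}) with
\be
\kappa=2q\,\gamma_d^2\,S_d\,,\qquad S_2=2\pi\,,\quad S_3=4\pi\,,
\ee
in agreement with Eq.~(\ref{kappa}). The moments with $p<d$ are thus finite.

\subsection{Smooth frames that nearly fulfill the rule}

To get the other upper bounds in Eq.~(\ref{res3}), we take a length $\xi>2/r_0$ and we replace, in $h$,
\be
\hat\vx\cdot\vs\ \to\ \hat\vx\cdot\vs\,\sin\vartheta(\xi x)+i\cos\vartheta(\xi x)\,, \label{core}
\ee
where $\vartheta(t)$ is smooth, equal to $t$ near $0$ and to $\pi/2$ for $t\geq1$. This matrix is unitary and smooth. The resulting frame $u_\xi$ differs from $u_0$ for $x<1/\xi$ only; so,
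\be
\epsilon\leq C\xi^{-d}\,,\qquad|w_\xi(\vR)-w_0(\vR)|\leq C\xi^{-d}\,.
\ee
Together with Eqs.~(\ref{res1},\ref{w0}), this shows that the cells $R\leq\xi$ contribute $\kappa V\ln\xi+O(1)$ to $M_d$, and $O(\xi^{p-d})$ to $M_p$ for $p>d$.

The derivatives of order $l$ of $u_\xi$ are bounded by $C_l(x+1/\xi)^{-l}$ near the $q$ points, and by $C_l$ elsewhere. Parseval's identity then gives $M_{2l}=O(\xi^{2l-d})$ for $l\geq2$. For $2l\geq p$, the cells $R>\xi$ thus contribute at most $\xi^{p-2l}M_{2l}=O(\xi^{p-d})$ to $M_p$. Taking $\xi$ proportional to $\epsilon^{-1/d}$ gives the upper bounds in Eq.~(\ref{res3}).

\section{Arbitrary basis}\label{any}

We are left with showing that no frame does better, that is, with Eqs.~(\ref{res2},\ref{key}). The difficulty is that a competing frame may be discontinuous, may violate the rule anywhere, and may mix all $n$ bands. We take $q\geq1$.

\subsection{Charges}\label{charges}

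We call ``admissible'' a finite family of disjoint closed balls in the zone, with radii at most $r_0$, that is invariant under $\vk\to-\vk$. Each ball then is either ``central'', that is, centered on a $\vL$, or disjoint from its image, in which case it contains no $\vL$. Let $v$ be a paired frame, defined and continuous outside the interiors of these balls.

On the boundary of a central ball, we write $v=e_\Lambda U$, with $U(-\vx)=\tau(U(\vx))$. The continuous phase $\varphi$ of $\det U$ fulfills
\be
\varphi(\vx)+\varphi(-\vx)=2\pi Q\,, \label{Q}
\ee
where $Q$ is an integer. This phase is single-valued: for $d=3$, because a sphere is simply connected; for $d=2$, because $\varphi(\theta)+\varphi(\theta+\pi)$ is constant. We call the ball charged when $Q$ is odd.

On the boundary of a noncentral ball, we write $v=gU$. We call this ball charged when $\det U$ has a nonzero winding number. This can only happen for $d=2$, and the image ball then is charged too.

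\noindent$\bullet$ The charges obey the following sum rule: \textit{if no noncentral ball is charged, at least $q$ central balls are.}

To prove it, we extend $z=\det(g^\dag v)$ inside the balls, while keeping Eq.~(\ref{z}). In one ball of each noncentral pair, we scale the single-valued phase of $z$ linearly to zero along the radii; Eq.~(\ref{z}) then defines $z$ in the other. In a central ball with radius $t$, we take
\be
z=\delta_\Lambda(-1)^Q\exp\Big[i\,\frac xt\big(\varphi(t\hat\vx)-\pi Q\big)\Big]\,.
\ee
We now have $z=\pm e^{i\beta(\vk)}$ for all $\vk$, with $\beta$ continuous and odd. Periodicity imposes $\beta(\vk+\vG)-\beta(\vk)=\vG\cdot\vR$ for some lattice vector $\vR$. For $\vk=-\vG/2$, this gives $\beta(\vL)=\vL\cdot\vR$. So,
\be
(-1)^{Q_\Lambda}=\pm e^{i\vL\cdot\vR}\,\delta_\Lambda\,. \label{sum}
\ee
This also holds, with $Q_\Lambda=0$, for a $\vL$ that lies in no ball. Indeed, a unitary matrix with $\tau(S)=S$ fulfills $SJS^T=J$; by taking Pfaffians, we get
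\be
\tau(S)=S\ \Longrightarrow\ \det S=1\,, \label{sp}
\ee
which for $S=e_\Lambda^\dag v$ gives $z(\vL)=\delta_\Lambda$. By definition of $q$, the pattern (\ref{sum}) has at least $q$ minus signs.

\subsection{Bound on the orbital tail}\label{tail}

We here prove Eq.~(\ref{res2}). Let $\chi$ be a fixed smooth radial function with $0\leq\chi\leq1$, equal to 1 inside the radius 1 and to 0 outside the radius 2. From an arbitrary frame $u$, we construct
\be
s(\vk)=\sum_\vR e^{-i\vk\cdot\vR}s_\vR\,,\quad s_\vR=\chi\Big(\frac\vR L\Big)\frac{w(\vR)+w^\sharp(\vR)}2\,.
\ee
This row is smooth, with $s^\sharp=s$. Parseval's identity and $|w^\sharp(\vR)|=|w(\vR)|$ give
\begin{align}
\big\langle|u-s|^2\big\rangle&\leq2\big[T(L)+\epsilon\big]\,, \label{s1}\\
\sum_\vR R^d|s_\vR|^2&\leq\mathcal E(2L)\,. \label{s2}
\end{align}
Moreover, $s$ is the convolution of $(u+u^\sharp)/2$, whose operator norm is at most 1, with $L^d\check\chi(L\vk)$, where $\check\chi$ is the Fourier transform of $\chi$. So, $\|s\|\leq A$ and $\|\partial s\|\leq AL$ along any direction, where $A$ only depends on $d$.

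\noindent$\bullet$ Let $\mu(\vk)=\mu(-\vk)$ be the smallest singular value of $P(\vk)s(\vk)$. As $Pu=u$, we have $\mu\geq1-|u-s|$. For $L\geq\max\|\partial P\|$, the Lipschitz constant of $\mu$ is at most $2AL$. We fix $0<\eta\leq1/2$, and we call $\vk$ ``bad'' when $\mu(\vk)\leq1-\eta$. Outside the bad set, orthonormalizing $Ps$ gives a smooth paired frame $v$.

On the ball with radius $\rho=\eta/(4AL)$ around a bad point, we have $|u-s|\geq\eta/2$. We take $L_0\geq\max\|\partial P\|$ large enough to have $\rho<r_0$ for $L\geq L_0$, and we select a maximal family of disjoint such balls. By Eq.~(\ref{s1}), their number $N$ fulfills
\be
N\leq A'\eta^{-d-2}\,\frac{L^d}V\big[T(L)+\epsilon\big]\,, \label{N}
\ee
where $A'$ only depends on $d$.

If $N$ were zero, $v$ would be continuous everywhere, and the sum rule for the empty family would give $q=0$. So, $N\geq1$. For $\eta=1/2$, this proves Eq.~(\ref{res2}).

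\noindent$\bullet$ We now prepare the proof of Eq.~(\ref{key}), that we will obtain for $\mathcal E(2L)$. We can assume
\be
\mathcal E(2L)\leq\kappa V\ln L\,, \label{apriori}
\ee
since there is nothing to prove otherwise. As $L^d[T(L)+\epsilon]\leq\mathcal E(2L)$, Eq.~(\ref{N}) gives $N\leq C_\eta\ln L$. By maximality, the $N$ balls with their radii increased to $3\rho$ contain the bad set in their interiors. We add their images under $\vk\to-\vk$.

To make these balls disjoint, we merge them. A connected cluster of balls lies in a ball whose radius is the sum of their radii: this is clear for two balls, and follows by induction for more. We replace each cluster by the ball that has this radius and is concentric with its smallest enclosing ball, and we repeat until no balls meet. This procedure respects $\vk\to-\vk$ and conserves the sum $r_1$ of the radii. For large $L$, it gives an admissible family that covers the bad set, with
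\be
0<r_1\leq C_\eta\frac{\ln L}L\,. \label{r1}
\ee

\noindent$\bullet$ Finally, we relate $v$ to $s$. For $e=e_\Lambda$ or $e=g$, the matrix $F=e^\dag s$ reads $F=UH$, where $v=eU$ and $H$ is Hermitian with eigenvalues $h_a\geq\mu$. The anti-Hermitian part of $U^\dag\partial F$ is $(XH+HX)/2$, with $X=U^\dag\partial U$. In the eigenbasis of $H$, its elements are $X_{ab}(h_a+h_b)/2$. So, outside the bad set and along any direction,
\be
|\partial F|\geq(1-\eta)\,|\partial U|\,. \label{polar}
\ee

\subsection{Least cost of a charge}

We here show that, on a charged circle and whatever $n$,
\be
\int_0^{2\pi}|\partial_\theta U|^2\dd\theta\geq\left\{\begin{array}{ll}2\pi&\textrm{noncentral},\\4\pi&\textrm{central}.\end{array}\right. \label{loop}
\ee
We use the fact that each homotopy class of paths with fixed ends in $U(n)$ contains a shortest path. This path is a geodesic $U_0e^{itH}$ with $0\leq t\leq1$ and $H$ Hermitian. Its length is $|H|$, and the phase of the determinant changes by ${\rm Tr}H$ along any path of the class.

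\noindent$\bullet$ For a noncentral circle, we apply this to the whole loop. We have $e^{iH}=1$ and ${\rm Tr}H\neq0$; so, the length is at least $2\pi$. The Cauchy-Schwarz inequality gives the first line of Eq.~(\ref{loop}).

\noindent$\bullet$ For a central circle, we apply it to the half loop that goes from $U_0$ to $\tau(U_0)=U_0e^{iH}$. We then have $\tau(e^{iH})=e^{-iH}$, which means that the antiunitary operator $JK$ preserves each eigenspace of $e^{iH}$.

Let us suppose $|H|<\sqrt2\,\pi$. Two eigenvalues of $H$ differ by at most $\sqrt2\,|H|<2\pi$; so, $H$ has the same eigenspaces as $e^{iH}$, and $\tau(H)=H$. The midpoint $S=U_0e^{iH/2}$ then fulfills
\be
\tau(S)=\tau(U_0)\,e^{-iH/2}=S\,,
\ee
which gives $\det S=1$ by Eq.~(\ref{sp}). On the other hand, $\det S=e^{i[\varphi(0)+\varphi(\pi)]/2}=(-1)^Q=-1$. This contradiction shows that each half loop has a length at least $\sqrt2\,\pi$. The Cauchy-Schwarz inequality gives the second line of Eq.~(\ref{loop}).

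\noindent$\bullet$ On a charged sphere, every great circle is charged, due to Eq.~(\ref{Q}). The mean of $|\partial_\theta U|^2$ over all great circles is thus at least 2. This mean is half the mean of $|\nabla_\Omega U|^2$, where $\nabla_\Omega$ is the gradient on the unit sphere. So,
\be
\int|\nabla_\Omega U|^2\,\dd\Omega\geq16\pi\,. \label{sphere}
\ee
The matrix $h$ reaches the equality on a central circle and on a sphere. This is the reason why mixing more bands cannot lower $\kappa$.

\section{Two-dimensional crystal}\label{2d}

We prove Eq.~(\ref{key}) for $d=2$ by the ball growth of Sandier\cite{Sandier} and Jerrard\cite{Jerrard}, here performed symmetrically in $\pm\vk$.

Starting from the family of Eq.~(\ref{r1}), we dilate all disks around their centers by a common factor. When disks touch, we merge them as above and we resume. We stop when the sum $r$ of the radii reaches $r_0$. Except at a finite number of steps, the family is admissible and covers the bad set. The annuli swept during the dilations do not overlap.

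At each step, the sum rule provides one charged central circle or two charged noncentral circles. A circle with radius $t$ sweeps the area element $t^2\,\dd\theta\,\dd\ln r$, while $|\nabla U|\geq|\partial_\theta U|/t$. By Eq.~(\ref{loop}), the integral of $|\nabla U|^2$ thus increases by at least $4\pi\,\dd\ln r$ in both cases. As $|\nabla F|\leq|\nabla s|+C$, Eq.~(\ref{polar}) gives
\be
\int\big(|\nabla s|+C\big)^2\dd^2k\geq4\pi(1-\eta)^2\ln\frac{r_0}{r_1}\,.
\ee
By Eqs.~(\ref{s2},\ref{apriori}), the left-hand side is at most $(4\pi^2/V)\,\mathcal E(2L)+O(\sqrt{\ln L})$. Equation (\ref{r1}) then leads to
\be
\mathcal E(2L)\geq\frac V\pi\big[(1-\eta)^2-o(1)\big]\ln L\,,
\ee
with a remainder that does not depend on the frame. Since $\eta$ is arbitrary, this proves Eq.~(\ref{key}) with $\kappa=1/\pi$.

For a honeycomb lattice with unit lattice constant, $V/\pi=\sqrt3/2\pi\simeq0.28$. This is close to the slope $0.30$ fitted in Ref.~\onlinecite{QCM} for the Kane-Mele model, if read in the same unit. The comparison is only indicative, because that work uses a finite-difference spread on a mesh.

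\section{Three-dimensional crystal}\label{3d}

For $d=3$, the third moment is not the integral of a local function of $s$ and its derivatives; so, we cannot add the costs of successive shells. We first bound it from below by a local integral, with no loss in the constant.

\subsection{From third moment to angular gradient}

Let $F(\vx)$ be a smooth matrix function with compact support, and $\tilde F({\bf y})$ its unitary Fourier transform. We are going to show that
\be
[F]^2\equiv\int y^3|\tilde F|^2\dd^3y\geq\frac4\pi\int_0^\infty\frac{\dd x}x\int|\nabla_\Omega F|^2\dd\Omega\,. \label{hardy}
\ee
We follow the Mellin-transform method of Ref.~\onlinecite{Yafaev}.

Both sides split over matrix elements and spherical harmonics, and $\ell=0$ does not contribute to the right-hand side. So, we can take $F=f(x)Y_\ell$ with $\ell\geq1$ and $f=O(x^\ell)$. The radial part of $\tilde F$ is, within a phase, $\tilde f(y)=\sqrt{2/\pi}\int j_\ell(xy)f(x)x^2\dd x$. The tabulated integral
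\be
\int_0^\infty t^{\zeta-1}j_\ell(t)\,\dd t=\sqrt\pi\,2^{\zeta-2}\,\frac{\Gamma(\frac{\ell+\zeta}2)}{\Gamma(\frac{\ell+3-\zeta}2)}
\ee
converges absolutely for $0<{\rm Re}\,\zeta<1$. It gives
\be
\int_0^\infty\!y^{\zeta-1}\tilde f\,\dd y=2^{\zeta-\frac32}\frac{\Gamma(\frac{\ell+\zeta}2)}{\Gamma(\frac{\ell+3-\zeta}2)}\int_0^\infty\!x^{2-\zeta}f\,\dd x\,.
\ee
Both sides are analytic for $0<{\rm Re}\,\zeta<\ell+3$; so, we can set $\zeta=3+i\lambda$. The two integrals then are the Fourier transforms of $y^3\tilde f$ and of $f$, in the variables $\ln y$ and $\ln x$.

For $a>0$, the product formula
\be
\frac{|\Gamma(a+ib)|^2}{\Gamma(a)^2}=\prod_{l\geq0}\Big[1+\frac{b^2}{(a+l)^2}\Big]^{-1}
\ee
increases with $a$. The modulus of the above ratio of Gamma functions is thus smallest for $\lambda=0$, and Plancherel's identity gives
\be
[F]^2\geq K_\ell\int_0^\infty|f|^2\frac{\dd x}x\,,\qquad K_\ell=8\,\frac{\Gamma(\frac{\ell+3}2)^2}{\Gamma(\frac\ell2)^2}\,.
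\ee
The angular gradient brings a factor $\ell(\ell+1)$. The ratio $K_\ell/[\ell(\ell+1)]$ is equal to $4/\pi$ for $\ell=1$, and to $3\pi/4$ for $\ell=2$. When $\ell$ increases by 2, it is multiplied by $(\ell+1)(\ell+3)/[\ell(\ell+2)]>1$. Its minimum is thus $4/\pi$, which proves Eq.~(\ref{hardy}).

\subsection{From the Brillouin zone to the eight momenta}

We apply Eq.~(\ref{hardy}) to the eight functions $F_\Lambda=X_\Lambda s$, where $X_\Lambda=\chi(3\vx/r_0)\,e_\Lambda^\dag$ is taken around one representative of each $\vL$. Let us show that
\be
\sum_\Lambda[F_\Lambda]^2\leq\frac{(2\pi)^3}V\,\mathcal E(2L)+O\big((\ln L)^{5/6}\big)\,. \label{loc}
\ee

From $\int|1-e^{i\vx\cdot{\bf y}}|^2x^{-4}\dd^3x=2\pi^2y$, we get
\be
[F]^2=\frac1{2\pi^2}\iint\frac{|\nabla F(\vk')-\nabla F(\vk)|^2}{|\vk'-\vk|^4}\,\dd^3k\,\dd^3k'\,. \label{gag}
\ee
For the periodic row $s$, the same integral with $\vk$ restricted to one zone is equal to $(2\pi)^3V^{-1}\sum R^3|s_\vR|^2$. We split $\nabla F_\Lambda(\vk')-\nabla F_\Lambda(\vk)$ as
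\begin{align}
&X_\Lambda(\vk)\big[\nabla s(\vk')-\nabla s(\vk)\big]\nonumber\\
&+\big[X_\Lambda(\vk')-X_\Lambda(\vk)\big]\nabla s(\vk')\nonumber\\
&+\big[(\nabla X_\Lambda)s\big](\vk')-\big[(\nabla X_\Lambda)s\big](\vk)\,,
\end{align}
and we insert each line separately into Eq.~(\ref{gag}).

The $X_\Lambda$'s have disjoint supports in the zone, with $\|X_\Lambda\|\leq1$. By Eq.~(\ref{s2}), the first line, summed over $\vL$, thus gives at most $(2\pi)^3\mathcal E(2L)/V$.

In the second line, the $\vk$ integral of $\|X_\Lambda(\vk')-X_\Lambda(\vk)\|^2/|\vk'-\vk|^4$ is bounded by $C(1+k')^{-4}$, which is summable over zones. This line thus gives at most $C\langle|\nabla s|^2\rangle$.

The third line gives $\int y|\tilde Z|^2\dd^3y$ for $Z=(\nabla X_\Lambda)s$. As $y\leq1+y^2$, this is at most $C(1+\langle|\nabla s|^2\rangle)$.

Finally, H\"older's inequality gives
\be
\big\langle|\nabla s|^2\big\rangle=\sum_\vR R^2|s_\vR|^2\leq n^{1/3}\,\mathcal E(2L)^{2/3}\,.
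\ee
The triangle inequality and Eq.~(\ref{apriori}) then lead to Eq.~(\ref{loc}).

\subsection{Sum over charged spheres}

For $t\leq r_0/3$, we consider the eight spheres with radius $t$ around the $\vL$'s. We call $t$ regular when none of them meets a ball of the family of Eq.~(\ref{r1}). A ball with radius $r$ excludes an interval of length at most $2r$. The excluded values thus have a measure at most $2r_1$, and the integral of $\dd t/t$ over the regular values is at least $\ln(r_0/6r_1)$.

For regular $t$, the eight balls with radius $t$, together with the balls of the family that lie outside them, form an admissible family that covers the bad set. By the sum rule, at least $q$ of the eight spheres are charged. Equations (\ref{polar},\ref{sphere},\ref{hardy}) then give
\be
\sum_\Lambda[F_\Lambda]^2\geq\frac4\pi\,16\pi q\,(1-\eta)^2\ln\frac{r_0}{6r_1}\,.
\ee
Using Eqs.~(\ref{r1},\ref{loc}), we end with
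\be
\mathcal E(2L)\geq\frac{8qV}{\pi^3}\big[(1-\eta)^2-o(1)\big]\ln L\,,
\ee
with a remainder that does not depend on the frame. Since $\eta$ is arbitrary, this proves Eq.~(\ref{key}) with $\kappa=8q/\pi^3$, and completes the proof of (\textit{i})--(\textit{iii}).

\section{Photon-semiconductor coupling}

To see what these results mean for optics, we consider the pair operator coupled to an absorbed photon,
\be
\hat B^\dag=\sum_\vk\sum_{c,m}\Pi_{cm}(\vk)\,\hat a^\dag_{c,\vk}\,\hat a_{m,\vk}\,,
\ee
where $c$ labels conduction states and $\Pi$ is the interband velocity matrix along the photon polarization ${\bf e}$.

\noindent$\bullet$ By Eq.~(\ref{hole}), the operator $(-1)^{j-m}\hat b^\dag_{-m,-\vk}$ destroys an electron in the state $u_m^\sharp(\vk)$. If we use the rule in a basis that does not fulfill it, we thus make an error on the bright pair state, whose squared norm per unit cell is
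\be
\big\langle|\Pi\,(u-u^\sharp)^\dag|^2\big\rangle\leq\epsilon\,\max_\vk\|\Pi\|^2\,.
\ee
So, $\epsilon$ directly controls the accuracy of the coupling written in terms of holes.

\noindent$\bullet$ As an example, we take the lattice Dirac Hamiltonian\cite{QHZ}
\be
\left(\begin{array}{cc}\Delta&{\bf t}\cdot\vs\\{\bf t}\cdot\vs&-\Delta\end{array}\right)\,,
\ee
with $t_i=\sin k_i$ and $\Delta=\Delta_0+\sum_i(1-\cos k_i)$, the operator $\Theta$ acting as $-i\sigma_yK$ on each block. For $E=(\Delta^2+{\bf t}^2)^{1/2}$, its valence states
\be
u=\frac1{\sqrt{2E(E+\Delta)}}\left(\begin{array}{c}-{\bf t}\cdot\vs\\E+\Delta\end{array}\right)
\ee
form a paired frame. For a normal gap, $\Delta_0>0$, this frame is smooth, and $\Pi={\bf e}\cdot\vs$ at the band edge: the photon polarization fixes the labels of the pair in the usual way.

For an inverted gap, $-2<\Delta_0<0$, the frame is singular at $\vk={\bf 0}$ only, where its upper block tends to $-\hat\vk\cdot\vs$. This is the singularity of Eq.~(\ref{u0}) with $q=1$; so, these simple states have the optimal tail (\ref{res1}). The band-edge coupling now reads
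\be
\Pi\to-({\bf e}\cdot\vs)(\hat\vk\cdot\vs)\,.
\ee
The rule (\ref{rulek}) stays exact, but the hole label selected by the photon depends on the direction of $\vk$. The replacement (\ref{core}) removes this dependence; it then gives $u^\sharp=-u$ at $\vk={\bf 0}$, that is, a reversed sign in the rule at the band edge.

\section{Conclusion}

The phase factor $(-1)^{j-m}$ between valence-electron and hole operators requires neither cubic symmetry nor a low degeneracy. With spin, it can be fulfilled in any time-reversal invariant level and in its neighborhood, which is all that effective-mass theories need. Without spin, it requires an odd degeneracy.

Over a whole set of isolated bands, it can always be fulfilled with Bloch states that are singular at no more than two wave vectors. The resulting orbital tail is optimal, prefactor included. This prefactor only depends on the cell volume and on the topological class; it is twice as large for a weak insulator as for a strong one. The same constant fixes how much localization is gained by tolerating an error in the rule.

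We have not asked the orbitals to respect the crystal point group. Our lower bounds remain valid under this additional constraint, but they need not be reached; finding the optimal constants in that case is left open.

\end{document}
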